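\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage{amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathscr A}
\newcommand{\Heat}{\mathcal H}
\newcommand{\Brown}{\mathrm{Brown}}
\newcommand{\Log}{\mathrm{Log}^+}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The Brown measure of the sum of an arbitrary element and an elliptic element: regularity and heat flow}
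\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $x$ be an operator with a finite logarithmic moment, not necessarily normal or bounded, and let $g$ be an elliptic element free from $x$; we allow $g$ to be a rotated semicircular element. We prove that the map which carries the Brown measure of $x$ plus a circular element to the Brown measure of $x+g$ is a homeomorphism of the plane, unless $x+g$ is an affine function of a self-adjoint operator. This proves a conjecture of Zhong and also decides its endpoint. Apart from the same exception, the Brown measure of $x+g$ is absolutely continuous. We compute its density and find the optimal upper bound for it. We then show that this measure is the almost sure limiting eigenvalue distribution of the corresponding random matrix, and we prove the additive heat flow conjecture of Hall and Ho for all values of the parameters.
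\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The sum of an arbitrary element and an elliptic element}

Fix $s>0$ and a complex number $\gamma=|\gamma|e^{2i\theta}$ with $|\gamma|\leq s$. The elliptic element with these parameters is
\begin{equation}
\label{eq:elliptic}
g_{s,\gamma}=e^{i\theta}\left(\sqrt{\frac{s+|\gamma|}{2}}\,\sigma+i\sqrt{\frac{s-|\gamma|}{2}}\,\sigma'\right),
\end{equation}
where $\sigma,\sigma'$ are free semicircular elements of variance one in a $W^*$-probability space $(\A,\tau)$. Thus $\tau(g_{s,\gamma}^*g_{s,\gamma})=s$ and $\tau(g_{s,\gamma}^2)=\gamma$. The center $\gamma=0$ of the parameter disk gives the circular element $c_s$, and the boundary $|\gamma|=s$ gives the rotated semicircular elements. The subject of this paper is the Brown measure $\Brown(x+g_{s,\gamma})$, where $x$ is free from $\sigma,\sigma'$.

For $x=0$ this is the elliptic law \cite{BianeLehner}. For bounded self-adjoint $x$, it was found by Ho and Zhong \cite{HoZhong} when $\gamma=0$, by Hall and Ho \cite{HallHoSemi} when $\gamma=-s$, and by Ho \cite{Ho} for all real $\gamma=s-t$ with $0<t\leq 2s$. Ho's theorem \cite[Theorem 1.2]{Ho} is our starting point. It says that, apart from one trivial case, the measure is carried by an explicit open set, has an explicit density there, and is the image of $\Brown(x+c_s)$ under a homeomorphism of the plane. The theorem was extended to unbounded self-adjoint $x$ in \cite{HoUnbounded}.

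Only part of this picture has been available for general $x$. Zhong \cite{Zhong} computed $\Brown(x+c_s)$ for every bounded $x$, and showed that $\Brown(x+g_{s,\gamma})$ is its push-forward under an explicit continuous map, which we call $U_{s,\gamma}$. Belinschi, Yin and Zhong \cite{BYZ} extended this to unbounded $x$ and proved that $\Brown(x+c_s)$ has a density bounded by $1/(\pi s)$; see also Erd\H{o}s and Ji \cite{ErdosJi}. These results leave open whether $U_{s,\gamma}$ is singular, and so they do not provide a density when $\gamma\neq0$. Zhong conjectured that $U_{s,\gamma}$ is a homeomorphism whenever $|\gamma|<s$, and verified this for self-adjoint and for $R$-diagonal $x$ \cite[Section 1.2]{Zhong}. We prove the conjecture, and we determine exactly what happens when $|\gamma|=s$.

The estimate behind this result also answers two questions about random matrices. Let $Z_N^{s,\gamma}$ be the $N\times N$ matrix obtained from \eqref{eq:elliptic} on replacing $\sigma,\sigma'$ by independent Gaussian unitary ensembles (GUEs) $W_N,W_N'$ of variance one, and let $X_N$ be deterministic matrices converging to $x$.

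The first question is whether the eigenvalue distribution of $X_N+Z_N^{s,\gamma}$ converges to $\Brown(x+g_{s,\gamma})$. For $|\gamma|<s$ and bounded $x$ this follows from \'Sniady's theorem \cite{Sniady}. The case of a Hermitian matrix plus an imaginary multiple of a GUE is posed as an open problem in \cite[Section 1.1]{Ho}. Collins, Kitagawa, Miyagawa, Yuan and Zhong \cite{CKMYZ} recently proved convergence to the Brown measure for all polynomials in independent GUEs, and we borrow their holomorphic rotation to reach the boundary of the parameter disk.

The second question is the additive heat flow conjecture of Hall and Ho \cite[Conjecture 2.3]{HallHoHeat}. It predicts that, as far as the limiting distribution of zeros is concerned, the parameter $\gamma$ can be changed by applying a heat operator to the characteristic polynomial. Assiotis \cite{Assiotis} proved two families of cases. In the first, $X_N$ is a scalar plus an elliptic Gaussian matrix, and the initial and final limits are uniform on ellipses. In the second, $X_N$ is an affine function of a bounded Hermitian matrix, and the final limit is supported on a line. We prove the conjecture for general $X_N$ and all parameters.

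\subsection{Statements of results}

Throughout the paper, $x$ is a closed densely defined operator affiliated with $\A$, free from $\sigma,\sigma'$, such that $\tau(\log^+|x|)<\infty$. Define
\[\Lambda_s=\left\{\lambda\in\C\;\middle|\;\tau(|\lambda-x|^{-2})>\frac1s\right\},\]
where the trace may be infinite. This set is open, because the trace is an increasing limit of continuous functions of $\lambda$. For $\lambda\in\Lambda_s$, let $v=v_s(\lambda)\in(0,\sqrt s\,]$ be the unique solution of
\begin{equation}
\label{eq:vDef}
\tau\big((|\lambda-x|^2+v^2)^{-1}\big)=\frac1s,
\end{equation}
and put $v_s(\lambda)=0$ for $\lambda\notin\Lambda_s$. With $a=\lambda-x$ and $v=v_s(\lambda)$, we write
\begin{equation}
\label{eq:PQB}
P=(a^*a+v^2)^{-1},\qquad Q=(aa^*+v^2)^{-1},\qquad B=Pa^*=a^*Q.
\end{equation}
For every $\lambda\in\C$ we have $\tau(B^*B)\leq\tau(P)=\tau(Q)\leq 1/s$. We may therefore define
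\[G_s(\lambda)=\tau(B),\qquad U_{s,\gamma}(\lambda)=\lambda+\gamma G_s(\lambda),\qquad \Omega_{s,\gamma}=U_{s,\gamma}(\Lambda_s),\]
and $|G_s|\leq s^{-1/2}$. By \cite{Zhong,BYZ}, the map $U_{s,\gamma}$ pushes $\Brown(x+c_s)$ forward to $\Brown(x+g_{s,\gamma})$.

\begin{definition}
We call $(x,s,\gamma)$ {\bf degenerate} if $\gamma=se^{2i\theta}$ and $\im(e^{-i\theta}x)$ is a scalar.
\end{definition}

In the degenerate case, $e^{-i\theta}(x+g_{s,\gamma})$ is a scalar plus the self-adjoint operator $\re(e^{-i\theta}x)+\sqrt s\,\sigma$. The Brown measure then lives on a line and is given by Biane's formula \cite{Biane}. Our main theorem, proved in Section~\ref{sect:Brown}, says that there is no other kind of singularity.

\begin{theorem}
\label{thm:main}
Let $s>0$ and $|\gamma|\leq s$.
\begin{enumerate}
\item For all $\lambda_1,\lambda_2\in\C$,
\begin{equation}
\label{eq:Lip}
|G_s(\lambda_1)-G_s(\lambda_2)|\leq\frac1s|\lambda_1-\lambda_2|.
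\end{equation}
The map $U_{s,\gamma}$ is a homeomorphism of $\C$ if and only if $(x,s,\gamma)$ is not degenerate. If $|\gamma|<s$, it is bi-Lipschitz with constants $1\pm|\gamma|/s$.

\item Suppose that $(x,s,\gamma)$ is not degenerate. Then $U_{s,\gamma}$ is a real-analytic diffeomorphism from $\Lambda_s$ onto the open set $\Omega_{s,\gamma}$. The measure $\Brown(x+g_{s,\gamma})$ is absolutely continuous and gives full mass to $\Omega_{s,\gamma}$. Its density $w_{s,\gamma}$ is positive and real analytic there, and
\begin{equation}
\label{eq:density}
w_{s,\gamma}(U_{s,\gamma}(\lambda))=\frac1\pi\,\frac{A}{|1+\gamma C|^2-|\gamma|^2A^2},\qquad\lambda\in\Lambda_s,
\end{equation}
where
\[A=v^2\tau(PQ)+\frac{|\tau(PB)|^2}{\tau(P^2)},\qquad C=\frac{\tau(PB)^2}{\tau(P^2)}-\tau(B^2).\]

\item If $|\gamma|<s$, then
\begin{equation}
\label{eq:bound1}
w_{s,\gamma}\leq\frac1\pi\,\frac{s}{s^2-|\gamma|^2}.
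\end{equation}
Equality holds throughout $\Omega_{s,\gamma}$ if $x$ is a scalar, and at no point otherwise.

\item If $\gamma=se^{2i\theta}$, $x$ is bounded, and $y=\im(e^{-i\theta}x)$ is not a scalar, then
\begin{equation}
\label{eq:bound2}
w_{s,\gamma}\leq\frac{(1+2\|x\|/\sqrt s)^4}{4\pi\Var(y)},\qquad\Var(y)=\tau(y^2)-\tau(y)^2.
\end{equation}
The number $4\pi$ cannot be replaced by a larger one.
\end{enumerate}
\end{theorem}

Suppose that $x=y_0$ is self-adjoint and $\gamma=s-t$. Then $\beta^2+v_s(\alpha+i\beta)^2$ depends only on $\alpha$ in $\Lambda_s$, and the restriction of $U_{s,\gamma}$ to $\Lambda_s$ is the map $\alpha+i\beta\mapsto a_{s,t}(\alpha)+it\beta/s$ of \cite{Ho}. In this case the right side of \eqref{eq:bound1} is $s/(\pi(2s-t)t)$. This constant describes the density for large $s$ in \cite{Ho}, and Point 3 shows that it is an upper bound for every $s$. Point 4 bounds the density of $\Brown(y_0+i\sqrt s\,\sigma)$ by $(1+o(1))/(4\pi\Var(y_0))$ as $s\to\infty$, which is the regime left without a density estimate in \cite{Ho}.

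We turn to polynomials and matrices. For polynomials of degree $N$ and $\gamma\in\C$, define by its terminating power series the heat operator
\[\Heat_\gamma=\exp\left(-\frac{\gamma}{2N}\frac{d^2}{dz^2}\right).\]
The zero distribution of such a polynomial gives mass $1/N$ to each zero, counted with multiplicity. The next theorem, proved in Section~\ref{sect:heat}, shows that a bound of the form \eqref{eq:Lip} is all that is needed to follow the zeros under $\Heat_\gamma$.

\begin{theorem}
\label{thm:poly}
Let $\mu$ be a probability measure on $\C$ whose Cauchy transform $\int(\lambda-\zeta)^{-1}d\mu(\zeta)$ agrees almost everywhere with a $(1/s)$-Lipschitz function $G$. Let $p_N$ be any polynomials of degree $N$ whose zero distributions converge weakly to $\mu$. Then, for every $|\gamma|\leq s$, the zero distribution of $\Heat_\gamma p_N$ converges weakly to the push-forward of $\mu$ by $\lambda\mapsto\lambda+\gamma G(\lambda)$.
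\end{theorem}

A push-forward law of this form was conjectured for small $\gamma$ in \cite{HallHoHeat}. It was proved for classes of random polynomials with independent coefficients by Hall, Ho, Jalowy and Kabluchko \cite{HHJK}. Jalowy \cite[Theorem 1.1]{Jalowy} proved it for independent identically distributed zeros, with $0\leq\gamma<s$ and a logarithmic moment condition. Theorem~\ref{thm:poly} requires no randomness and no moments, and its range of $\gamma$ cannot be enlarged (Remark~\ref{rem:sharp}).

We say that $N\times N$ matrices $X_N$ {\bf converge in $\ast$-distribution} to $x$ if the $\ast$-moments of the contractions $X_N(1+|X_N|^2)^{-1/2}$ converge to those of $x(1+|x|^2)^{-1/2}$. For Hermitian matrices this means weak convergence of the eigenvalue distributions. It also holds whenever $x$ is bounded and the $\ast$-moments of $X_N$ converge to those of $x$, by polynomial approximation and H\"older's inequality. The following theorem is proved in Section~\ref{sect:matrix}.

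\begin{theorem}
\label{thm:matrix}
Let $X_N$ be deterministic matrices converging in $\ast$-distribution to $x$. Let $|\gamma_0|\leq s$ and $|\gamma|\leq s$. Then, almost surely, the zero distribution of
\begin{equation}
\label{eq:qN}
q_N(z)=\Heat_{\gamma-\gamma_0}\det\big(z-X_N-Z_N^{s,\gamma_0}\big)
\end{equation}
converges weakly to $\Brown(x+g_{s,\gamma})$. In particular, taking $\gamma_0=\gamma$, the eigenvalue distribution of $X_N+Z_N^{s,\gamma}$ converges weakly almost surely to the same measure.
\end{theorem}

This is the additive heat flow conjecture; the parameter $\tau$ of \cite{HallHoHeat} is our $s-\gamma$. Random $X_N$ that converge almost surely, and are independent of the sequence of Gaussian matrices, are covered by conditioning. The case $X_N=X_N^*$ and $\gamma_0=\gamma=-s$ solves the problem from \cite{Ho} mentioned above.

\section{Background and previous results}

\subsection{The Brown measure}

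The closed densely defined operators affiliated with $\A$ form a $\ast$-algebra, in which every operator with trivial kernel is invertible. All algebraic identities below are understood in this algebra, or in the $2\times2$ matrices over it. We write $\|T\|_p=\tau(|T|^p)^{1/p}$, and $\partial,\bar\partial$ for the Wirtinger derivatives.

The operators $T$ with $\tau(\log^+|T|)<\infty$ form a subalgebra $\Log(\A)$. By Brown \cite{Brown} and Haagerup and Schultz \cite[Section 2]{HS}, for each such $T$ there is a unique probability measure $\mu=\Brown(T)$ with $\int\log^+|\zeta|\,d\mu(\zeta)<\infty$ and
\begin{equation}
\label{eq:BrownDef}
\tau(\log|z-T|^2)=\int\log|z-\zeta|^2\,d\mu(\zeta),\qquad z\in\C.
\end{equation}
We set
\[S_{s,\gamma}(z)=\tau(\log|z-x-g_{s,\gamma}|^2).\]
In the sense of distributions, $\Delta S_{s,\gamma}=4\pi\,\Brown(x+g_{s,\gamma})$, and $\partial S_{s,\gamma}$ is the Cauchy transform of this Brown measure.

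\subsection{Sum of an arbitrary element and a circular element}

The following results are due to Zhong \cite{Zhong} for bounded $x$, and to Belinschi, Yin and Zhong \cite[Theorem 1.3 and Section 7]{BYZ} for $x\in\Log(\A)$.

\begin{theorem}
\label{thm:known}
\begin{enumerate}
\item For all $\lambda\in\C$,
\begin{equation}
\label{eq:Scirc}
S_{s,0}(\lambda)=\tau\big(\log(|\lambda-x|^2+v_s(\lambda)^2)\big)-\frac{v_s(\lambda)^2}{s},
\end{equation}
and $\partial S_{s,0}=G_s$ as distributions. Hence $\Brown(x+c_s)=\frac1\pi\bar\partial G_s$.
\item For $|\gamma|\leq s$, the push-forward of $\Brown(x+c_s)$ by $U_{s,\gamma}$ is $\Brown(x+g_{s,\gamma})$.
\end{enumerate}
\end{theorem}

Since we use Point 1 on the whole plane and for unbounded $x$, we recall why it holds. The symmetrized law of $|a-c_s|$ is the free convolution of the symmetrized law of $|a|$ with the semicircle law of variance $s$ \cite[Section 3]{HS}. For $\varepsilon>0$, let $v>0$ solve $\varepsilon/v+s\tau((|a|^2+v^2)^{-1})=1$. Then
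\[\tau\big(\log(|a-c_s|^2+\varepsilon^2)\big)=\tau\big(\log(|a|^2+v^2)\big)-\frac{(v-\varepsilon)^2}{s}.\]
Indeed, by Biane's subordination formula \cite{Biane} both sides have $\varepsilon$-derivative $2(v-\varepsilon)/s$, and both are $2\log\varepsilon+o(1)$ as $\varepsilon\to\infty$. The right side is stationary in $v$, so its $\lambda$-derivative is $\tau((|a|^2+v^2)^{-1}a^*)$, which has modulus at most $s^{-1/2}$. As $\varepsilon\downarrow0$ we have $v\downarrow v_s(\lambda)$, and Point 1 follows by monotone and dominated convergence.

The right side of \eqref{eq:Scirc} is the maximum over $u\geq0$ of the concave function $\tau(\log(|\lambda-x|^2+u))-u/s$, and the maximizer $v_s(\lambda)^2$ is at most $s$. Comparing the maxima for two values of the variance gives
\begin{equation}
\label{eq:contCirc}
0\leq S_{s',0}-S_{s,0}\leq\frac{s'-s}{s},\qquad 0<s\leq s'.
\end{equation}

\subsection{Subharmonic functions}

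We use the following compactness theorem \cite[Theorem 4.1.9]{Hormander}. Its second point is Hartogs' lemma.

\begin{theorem}
\label{thm:Hartogs}
Let $u_N$ be subharmonic functions on $\C$ that are locally uniformly bounded above.
\begin{enumerate}
\item Either $u_N\to-\infty$ locally uniformly, or a subsequence converges in $\Lloc$ to a subharmonic function.
\item If $u_N\to u$ in $\Lloc$ with $u$ subharmonic, $K$ is compact, and $f$ is continuous on $K$, then $\limsup_N\sup_K(u_N+f)\leq\sup_K(u+f)$.
\end{enumerate}
\end{theorem}

By Point 1, if such a sequence converges to a continuous function, either pointwise or as distributions, then it converges in $\Lloc$.

\section{The Brown measure computation}
\label{sect:Brown}

Replacing $x$ by $e^{-i\theta}x$ turns $G_s(\lambda)$ into $e^{i\theta}G_s(e^{i\theta}\lambda)$. If we also replace $\gamma$ by $e^{-2i\theta}\gamma$, then $U_{s,\gamma}$ is conjugated by a rotation. We may therefore assume $\gamma\geq0$ whenever it is convenient.

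\subsection{The push-forward map}

We call a map $U:\C\to\C$ {\bf monotone} if
\[\re\big[\overline{(\lambda_1-\lambda_2)}\,(U(\lambda_1)-U(\lambda_2))\big]\geq0\]
for all $\lambda_1\neq\lambda_2$, and {\bf strictly monotone} if the inequality is always strict. Both properties are preserved under conjugation by a rotation.

The main result of this subsection is the next proposition. In the self-adjoint theory, Biane \cite{Biane} obtains injectivity from the resolvent identity and the Cauchy--Schwarz inequality. We apply this idea to a $2\times2$ Hermitization and keep track of the defect in the inequality.

\begin{proposition}
\label{prop:monotone}
Let $\gamma=se^{2i\theta}$ and $y=\im(e^{-i\theta}x)$. Then $U_{s,\gamma}$ is monotone, and it is strictly monotone if $y$ is not a scalar. If $x$ is bounded, then
\begin{equation}
\label{eq:strong}
\re\big[\overline{(\lambda_1-\lambda_2)}\,(U_{s,\gamma}(\lambda_1)-U_{s,\gamma}(\lambda_2))\big]\geq\frac{2s\Var(y)\,|\lambda_1-\lambda_2|^2}{K(\lambda_1)^2K(\lambda_2)^2},
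\end{equation}
where $K(\lambda)^2=\|\lambda-x\|^2+v_s(\lambda)^2$.
\end{proposition}

\begin{proof}
We assume $\theta=0$. Equip $M_2(\A)$ with the normalized trace $\hat\tau$, and let $\mathcal E$ denote the entrywise application of $\tau$. With the notation \eqref{eq:PQB}, put
\[X=\begin{pmatrix}0&x\\x^*&0\end{pmatrix},\qquad\Theta=\begin{pmatrix}iv&\lambda\\\bar\lambda&iv\end{pmatrix},\]
\begin{equation}
\label{eq:R}
R=(\Theta-X)^{-1}=\begin{pmatrix}-ivQ&B^*\\B&-ivP\end{pmatrix}.
\end{equation}
We have $R^*R=\diag(Q,P)$. Moreover, for every $\lambda$, either $v=0$ or $\tau(P)=\tau(Q)=1/s$. Hence, on the whole plane,
\begin{equation}
\label{eq:ER}
\|R\|_2^2\leq\frac1s,\qquad\mathcal E(R)=\begin{pmatrix}-iv/s&\overline{G_s(\lambda)}\\G_s(\lambda)&-iv/s\end{pmatrix}.
\end{equation}

Let a subscript $j$ indicate evaluation at $\lambda_j$. Write $\ell=\lambda_1-\lambda_2$, $d=v_1-v_2$ and $m=U_{s,s}(\lambda_1)-U_{s,s}(\lambda_2)$, and consider
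\[D=\Theta_1-\Theta_2=\begin{pmatrix}id&\ell\\\bar\ell&id\end{pmatrix},\qquad D'=\begin{pmatrix}id&\bar\ell\\\ell&id\end{pmatrix}.\]
Each of these matrices is $\rho$ times a unitary, where $\rho^2=|\ell|^2+d^2$. The resolvent identity $R_1-R_2=-R_1DR_2$ and \eqref{eq:ER} give
\[D'-s\,\mathcal E(R_1DR_2)=D'+s\,\mathcal E(R_1-R_2)=\begin{pmatrix}0&\bar m\\m&0\end{pmatrix}.\]
Multiplying by $(D')^*$ and taking the normalized trace, we obtain
\[\re(\bar\ell m)=\rho^2-s\,\hat\tau\big((D')^*R_1DR_2\big).\]
On the other hand, the operator $T=R_1D-D'R_2^*$ satisfies
\[\|T\|_2^2=\rho^2\big(\|R_1\|_2^2+\|R_2\|_2^2\big)-2\re\hat\tau\big((D')^*R_1DR_2\big).\]
By the bound in \eqref{eq:ER}, these two identities imply
\begin{equation}
\label{eq:defect}
\re(\bar\ell m)\geq\frac s2\|T\|_2^2.
\end{equation}
This proves monotonicity.

To see when $T$ vanishes, we compute
\begin{equation}
\label{eq:Tidentity}
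\begin{split}
(\Theta_1-X)\,T\,(\Theta_2-X)^*&=(D\Theta_2^*-\Theta_1D')+XD'-DX\\
&=(D\Theta_2^*-\Theta_1D')+2i\begin{pmatrix}\ell y&0\\0&-\bar\ell y\end{pmatrix}.
\end{split}
\end{equation}
The matrix $D\Theta_2^*-\Theta_1D'$ has scalar entries. So if $T=0$ and $\ell\neq0$, then $y$ is a scalar. This proves the statement on strict monotonicity. If $x$ is bounded, the right side of \eqref{eq:Tidentity} has squared $2$-norm at least $4|\ell|^2\Var(y)$, while $\|\Theta_j-X\|=K(\lambda_j)$. Together with \eqref{eq:defect}, this yields \eqref{eq:strong}.
\end{proof}

\begin{corollary}
\label{cor:homeo}
The estimate \eqref{eq:Lip} holds. If $(x,s,\gamma)$ is not degenerate, then $U_{s,\gamma}$ is a strictly monotone homeomorphism of $\C$. If $|\gamma|<s$, it is bi-Lipschitz with constants $1\pm|\gamma|/s$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:monotone} says that $|\ell|^2+\re[\gamma\bar\ell\,(G_s(\lambda_1)-G_s(\lambda_2))]\geq0$ for every $\gamma$ of modulus $s$. Minimizing over the argument of $\gamma$ gives \eqref{eq:Lip}. For $|\gamma|<s$, the bi-Lipschitz bounds and strict monotonicity follow from \eqref{eq:Lip}. For $|\gamma|=s$, strict monotonicity is part of the proposition.

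Thus $U_{s,\gamma}$ is continuous and injective. It is onto, because the bounded continuous map $\lambda\mapsto z-\gamma G_s(\lambda)$ has a fixed point for each $z$ by Brouwer's theorem. It is proper because $G_s$ is bounded. Hence it is a homeomorphism.
\end{proof}

\subsection{The domain of the Brown measure}

The next proposition shows in particular that the boundary of $\Lambda_s$ carries no mass. The proof does not require this boundary to have zero area.

\begin{proposition}
\label{prop:full}
The measure $\Brown(x+c_s)$ is absolutely continuous and gives full mass to $\Lambda_s$.
\end{proposition}

\begin{proof}
By \eqref{eq:Lip} and Rademacher's theorem, $G_s$ is differentiable almost everywhere and $\Brown(x+c_s)$ has density $\bar\partial G_s/\pi$. We must show that $\bar\partial G_s=0$ almost everywhere on $\Lambda_s^c$.

Let $\lambda$ and $\lambda+h$ belong to $\Lambda_s^c$, and let $a=\lambda-x$. Both $a^{-1}$ and $(a+h)^{-1}$ have $2$-norm at most $s^{-1/2}$, so
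\[\|(a+h)^{-1}-a^{-1}\|_1=|h|\,\|(a+h)^{-1}a^{-1}\|_1\leq|h|/s.\]
A family that is bounded in $L^2$ and converges in $L^1$ converges weakly in $L^2$. Therefore
\[\frac{G_s(\lambda+h)-G_s(\lambda)}{h}=-\tau\big((a+h)^{-1}a^{-1}\big)\longrightarrow-\tau(a^{-2})\]
as $h\to0$ with $\lambda+h\in\Lambda_s^c$. If $G_s$ is differentiable at $\lambda$, the quotient equals $\partial G_s(\lambda)+\bar\partial G_s(\lambda)\bar h/h+o(1)$. If $\lambda$ is also a Lebesgue density point of $\Lambda_s^c$, then $h$ can tend to $0$ within any open sector, and so $\bar\partial G_s(\lambda)=0$.
\end{proof}

\subsection{The density of the Brown measure}

On $\Lambda_s$, the operators $P,Q,B$ are bounded. Let
\[B_0=B-kP=P(a^*-k),\qquad k=\frac{\tau(PB)}{\tau(P^2)},\]
be the component of $B$ orthogonal to $P$ in $L^2$.

\begin{proposition}
\label{prop:Jacobian}
On $\Lambda_s$, the function $G_s$ is real analytic, with $\bar\partial G_s=A>0$ and $\partial G_s=C$. Furthermore,
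\begin{equation}
\label{eq:AC}
A=\frac1s-\frac{v^2}{2}\|P-Q\|_2^2-\|B_0\|_2^2,\qquad C=-\tau(B_0^2).
\end{equation}
The quantity $\delta=\re(1+\gamma C)-|\gamma|A$ satisfies $\delta\geq1-|\gamma|/s$, and $\delta>0$ unless $(x,s,\gamma)$ is degenerate.
\end{proposition}

\begin{proof}
For the moment regard $\lambda$ and $u=v^2>0$ as independent variables. The resolvent \eqref{eq:R} is real analytic in operator norm, with $dR=-R\,(d\Theta)\,R$. From its entries, and from functional calculus for the $u$-derivatives, we find
\begin{gather*}
\partial_\lambda B=-B^2,\qquad\partial_{\bar\lambda}B=uPQ,\qquad\partial_\lambda P=-BP,\\
\partial_uB=-PB,\qquad\partial_uP=-P^2.
\end{gather*}
By the implicit function theorem applied to \eqref{eq:vDef}, the function $u=v_s^2$ is real analytic on $\Lambda_s$, with $\partial u=-k$ and $\bar\partial u=-\bar k$. The chain rule now gives $\bar\partial G_s=A$ and $\partial G_s=C$. Since $P$ and $Q$ are injective, $\tau(PQ)=\|P^{1/2}Q^{1/2}\|_2^2>0$, and so $A>0$.

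Expanding $\tau(B_0^2)$ gives the second formula in \eqref{eq:AC}. The first follows from
\[\frac{|\tau(PB)|^2}{\tau(P^2)}=\|B\|_2^2-\|B_0\|_2^2,\qquad\|B\|_2^2=\tau(P^2a^*a)=\frac1s-u\tau(P^2),\]
and from $\tau(PQ)=\tau(P^2)-\frac12\|P-Q\|_2^2$, which holds because $\tau(P^2)=\tau(Q^2)$.

For the last statement we assume $\gamma\geq0$. Since $\|B_0\|_2^2-\re\tau(B_0^2)=2\|\im B_0\|_2^2$, we get from \eqref{eq:AC} that
\[\delta=1-\frac\gamma s+\gamma\left(\frac{v^2}{2}\|P-Q\|_2^2+2\|\im B_0\|_2^2\right).\]
This gives the lower bound. If $\delta=0$, then $\gamma=s$, $P=Q$ and $B_0=B_0^*$. In that case $B_0^*=Qa-\bar kP=P(a-\bar k)$, so $P(a^*-k)=P(a-\bar k)$. Cancelling $P$ shows that $\im x$ is a scalar.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
By Propositions~\ref{prop:full} and~\ref{prop:Jacobian}, the open set $\Lambda_s$ is nonempty and is contained in the support of $\Brown(x+c_s)$. In the degenerate case, Theorem~\ref{thm:known} shows that the continuous map $U_{s,\gamma}$ sends this set into a line, so $U_{s,\gamma}$ is not a homeomorphism. The rest of Point 1 is Corollary~\ref{cor:homeo}.

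Suppose from now on that $(x,s,\gamma)$ is not degenerate. The Jacobian determinant of $U_{s,\gamma}$ on $\Lambda_s$ is
\begin{equation}
\label{eq:J}
|1+\gamma C|^2-|\gamma|^2A^2\geq\delta(\delta+2|\gamma|A)>0.
\end{equation}
As $U_{s,\gamma}$ is injective, it is a real-analytic diffeomorphism of $\Lambda_s$ onto $\Omega_{s,\gamma}$. Point 2 follows from Theorem~\ref{thm:known}, Proposition~\ref{prop:full} and a change of variables.

For Point 3, put $\delta_0=1-|\gamma|/s>0$. By \eqref{eq:density} and \eqref{eq:J},
\[\pi w_{s,\gamma}(U_{s,\gamma}(\lambda))\leq\frac{A}{\delta_0(\delta_0+2|\gamma|A)}.\]
The right side is strictly increasing in $A$, and it equals $s/(s^2-|\gamma|^2)$ at $A=1/s$. By \eqref{eq:AC}, we have $A\leq1/s$. Equality forces $B_0=P(a^*-k)=0$, so that $x$ is a scalar. Conversely, if $x$ is a scalar then $A=1/s$ and $C=0$, and equality holds in \eqref{eq:bound1}.

For Point 4, fix $\lambda\in\Lambda_s$. In \eqref{eq:strong}, take $\lambda_2=\lambda$ and $\lambda_1=\lambda+\ell$, divide by $|\ell|^2$, and let $\ell\to0$ along a ray on which $\gamma\bar\ell/\ell=-|\gamma|$. This gives $\delta\geq2s\Var(y)/K(\lambda)^4$. Hence, by \eqref{eq:J},
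\[\pi w_{s,\gamma}(U_{s,\gamma}(\lambda))\leq\frac1{2s\delta}\leq\frac{K(\lambda)^4}{4s^2\Var(y)}.\]
Let $r=\max(|\lambda|-\|x\|,0)$. Then $r\leq|\lambda-x|\leq r+2\|x\|$, and \eqref{eq:vDef} gives $r^2+v^2\leq s$. Thus $K(\lambda)\leq\sqrt s+2\|x\|$, which proves \eqref{eq:bound2}.

Finally, take $\gamma=s$ and $x=iy$ with $y$ semicircular of variance $\varepsilon<s$. Then $x+g_{s,s}$ is elliptic with parameters $(s+\varepsilon,s-\varepsilon)$, so its density is $(s+\varepsilon)/(4\pi s\varepsilon)$. The ratio of the two sides of \eqref{eq:bound2} tends to $1$ as $\varepsilon\to0$.
\end{proof}

\section{Asymptotic behavior of zeros under the heat flow}
\label{sect:heat}

In this section $\mu$ and $G$ are as in Theorem~\ref{thm:poly}. The measure $\mu=\bar\partial G/\pi$ has a bounded density. Its Cauchy transform is therefore continuous, equals $G$ everywhere, and tends to $0$ at infinity. Let
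\begin{equation}
\label{eq:L}
L(\lambda)=2\int\log\frac{|\lambda-\zeta|}{\max(1,|\zeta|)}\,d\mu(\zeta)+\text{constant}.
\end{equation}
Then $L$ is of class $C^1$ and $\partial L=G$. For $|\gamma|\leq s$ put $U_\gamma(\lambda)=\lambda+\gamma G(\lambda)$. As in Corollary~\ref{cor:homeo}, this map is onto, and it is bi-Lipschitz and strictly monotone when $|\gamma|<s$. If $z_j=U_\gamma(\lambda_j)$, then $|(z_1-z_2)-(\lambda_1-\lambda_2)|\leq|\lambda_1-\lambda_2|$; that is,
\begin{equation}
\label{eq:firm}
\re\big[\overline{(\lambda_1-\lambda_2)}\,(z_1-z_2)\big]\geq\tfrac12|z_1-z_2|^2.
\end{equation}
We deduce Theorem~\ref{thm:poly} from the following statement about potentials.

\begin{theorem}
\label{thm:transfer}
Let $|\gamma|\leq s$.
\begin{enumerate}
\item There is a Lipschitz function $V_\gamma$ on $\C$ such that
\begin{equation}
\label{eq:V}
V_\gamma(U_\gamma(\lambda))=L(\lambda)+\re\big(\gamma G(\lambda)^2\big),\qquad\lambda\in\C,
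\end{equation}
and $\Delta V_\gamma/4\pi$ is the push-forward of $\mu$ by $U_\gamma$.
\item Let $p_N$ be polynomials of degree $N$, not necessarily monic, and put
\[u_N=\frac2N\log|p_N|,\qquad\tilde u_N=\frac2N\log|\Heat_\gamma p_N|.\]
If $u_N\to L$ in $\Lloc$, then $\tilde u_N\to V_\gamma$ in $\Lloc$. The converse holds if $U_\gamma$ is strictly monotone.
\end{enumerate}
\end{theorem}

There is nothing to prove when $\gamma=0$. Replacing $L(\lambda)$, $p_N(\lambda)$ and $\gamma$ by $L(e^{i\theta}\lambda)$, $p_N(e^{i\theta}\lambda)$ and $e^{-2i\theta}\gamma$, we assume in the proofs that $0<\gamma\leq s$.

\subsection{The potential as a saddle value}

\begin{proposition}
\label{prop:saddle}
Let $0<\gamma\leq s$ and $F(\lambda,z)=L(\lambda)+\re[(z-\lambda)^2]/\gamma$. Then Point 1 of Theorem~\ref{thm:transfer} holds with
\begin{equation}
\label{eq:minmax}
V_\gamma(z)=\min_{\alpha\in\R}\,\sup_{\beta\in\R}F(\alpha+i\beta,z).
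\end{equation}
Moreover, if $z_0=U_\gamma(\lambda_0)$ and $h\in\R$, then
\begin{align}
L(\lambda_0+ih)+\frac{\re[(z_0-\lambda_0-ih)^2]}\gamma&\leq V_\gamma(z_0),\label{eq:vertical}\\
V_\gamma(z_0+h)-\frac{\re[(z_0+h-\lambda_0)^2]}\gamma&\leq L(\lambda_0)-\frac{h^2}{2\gamma}.\label{eq:horizontal}
\end{align}
If $U_\gamma$ is strictly monotone, then \eqref{eq:vertical} is strict for $h\neq0$.
\end{proposition}

\begin{proof}
With $\lambda=\alpha+i\beta$, we have
\[\frac{\partial F}{\partial\alpha}=\frac2\gamma\re(U_\gamma(\lambda)-z),\qquad\frac{\partial F}{\partial\beta}=-\frac2\gamma\im(U_\gamma(\lambda)-z).\]
Since $U_\gamma$ is monotone, $F$ is convex in $\alpha$ and concave in $\beta$, and strictly so if $U_\gamma$ is strictly monotone. Every preimage $\lambda$ of $z$ is therefore a saddle point of $F(\cdot,z)$, and the right side of \eqref{eq:minmax} equals $F(\lambda,z)$. This proves \eqref{eq:V} and \eqref{eq:vertical}, including the statement on strictness.

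Suppose that $\gamma<s$, and let $\lambda(z)=U_\gamma^{-1}(z)$. This map is Lipschitz, and the $\lambda$-gradient of the $C^1$ function $F$ vanishes at $(\lambda(z),z)$. Hence $V_\gamma(z)=F(\lambda(z),z)$ is differentiable, with
\[\tilde G(z):=\partial V_\gamma(z)=\frac{z-\lambda(z)}\gamma=G(\lambda(z)).\]
In particular, $V_\gamma$ is Lipschitz with constant $2\|G\|_\infty$. Let $J$ be the Jacobian determinant of $U_\gamma$, which is positive almost everywhere. Differentiating $G=\tilde G\circ U_\gamma$ gives, almost everywhere,
\[\big((\bar\partial\tilde G)\circ U_\gamma\big)\,J=\partial U_\gamma\,\bar\partial G-\bar\partial U_\gamma\,\partial G=\bar\partial G.\]
By the change of variables formula for bi-Lipschitz maps, $\Delta V_\gamma/4\pi=\bar\partial\tilde G/\pi$ is the push-forward of $\mu$.

Let $f(h)$ be the left side of \eqref{eq:horizontal}. Then $f(0)=L(\lambda_0)$, and by \eqref{eq:firm},
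\[hf'(h)=-\frac{2h}\gamma\re\big(\lambda(z_0+h)-\lambda_0\big)\leq-\frac{h^2}\gamma.\]
Integrating gives \eqref{eq:horizontal}.

It remains to treat $\gamma=s$. By \eqref{eq:V} and the Lipschitz bound, for $\gamma<s$ we have
\[|V_\gamma(U_s(\lambda))-V_s(U_s(\lambda))|\leq3\|G\|_\infty^2(s-\gamma).\]
Thus $V_\gamma\to V_s$ and $U_\gamma\to U_s$ uniformly as $\gamma\uparrow s$. The Lipschitz bound, the formula for the Laplacian and \eqref{eq:horizontal} all pass to the limit.
\end{proof}

By \eqref{eq:Lip}, the proposition applies to $\mu=\Brown(x+c_s)$, and it identifies the potential of $\Brown(x+g_{s,\gamma})$ on the whole plane. For bounded $x$, the resulting formula \eqref{eq:V} appears in \cite{Zhong} at the points of $\Lambda_s$ where $U_{s,\gamma}$ is nonsingular.

\begin{corollary}
\label{cor:S}
If $\mu=\Brown(x+c_s)$ and $L=S_{s,0}$, then $V_\gamma=S_{s,\gamma}$ for all $|\gamma|\leq s$. In particular, $S_{s,\gamma}$ is finite and continuous. Moreover,
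\begin{equation}
\label{eq:cont}
0\leq S_{s',\gamma}-S_{s,\gamma}\leq\frac{s'-s}s,\qquad|\gamma|\leq s\leq s'.
\end{equation}
\end{corollary}

\begin{proof}
The subharmonic functions $V_\gamma$ and $S_{s,\gamma}$ have the same Laplacian by Theorem~\ref{thm:known}, so they differ by a harmonic function. Since $L$ is Lipschitz and $G$ vanishes at infinity, \eqref{eq:V} shows that $V_\gamma-S_{s,0}\to0$ at infinity. By \eqref{eq:BrownDef}, the means of $S_{s,0}$ and of $S_{s,\gamma}$ over a circle of radius $r$ with fixed center are both $2\log r+o(1)$ as $r\to\infty$. By the mean value property, the harmonic function is zero. The estimate \eqref{eq:cont} follows from \eqref{eq:contCirc} and \eqref{eq:minmax}.
\end{proof}

\subsection{The zeros as $N\to\infty$}

The Gaussian integral formula for $\Heat_\gamma$ gives only an upper bound for $\tilde u_N$, because the integral may have cancellations. The inverse operator has a formula of the same kind, and the two upper bounds together will determine the limit. A related argument, in which Hartogs' lemma forces equality at the unique maximum of a Gaussian-weighted potential, is used for ellipses in \cite{Assiotis}.

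\begin{lemma}
\label{lem:Laplace}
Let $\gamma>0$, and suppose that one of the sequences $u_N$, $\tilde u_N$ converges in $\Lloc$. Then every subsequence has a further subsequence along which both converge in $\Lloc$, to subharmonic functions $u$ and $\tilde u$. For all $\lambda_0,z_0\in\C$,
\begin{align}
\tilde u(z_0)&\leq\max_{h\in\R}\left(u(\lambda_0+ih)+\frac{\re[(z_0-\lambda_0-ih)^2]}\gamma\right),\label{eq:up1}\\
u(\lambda_0)&\leq\max_{h\in\R}\left(\tilde u(z_0+h)-\frac{\re[(z_0+h-\lambda_0)^2]}\gamma\right).\label{eq:up2}
\end{align}
\end{lemma}

\begin{proof}
Write $\tilde p_N=\Heat_\gamma p_N$. We have
\begin{align}
\tilde p_N(z)&=\sqrt{\frac N{2\pi\gamma}}\int_\R p_N(\lambda_0+ih)\,e^{N(z-\lambda_0-ih)^2/(2\gamma)}\,dh,\label{eq:int1}\\
p_N(\lambda)&=\sqrt{\frac N{2\pi\gamma}}\int_\R\tilde p_N(z_0+h)\,e^{-N(z_0+h-\lambda)^2/(2\gamma)}\,dh.\label{eq:int2}
\end{align}
For $\lambda_0=z$ and $z_0=\lambda$ respectively, these follow from Taylor's formula and the Gaussian moments. The general case is obtained by shifting the contour.

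Suppose that $u_N\to u$; the other case is symmetric. By the sub-mean inequality, the $u_N$ have a common upper bound $K$ on the unit disk. The maximum principle for $p_N(\lambda)/\lambda^N$ outside the disk then gives
\begin{equation}
\label{eq:growth}
u_N(\lambda)\leq K+2\log^+|\lambda|,\qquad\lambda\in\C.
\end{equation}
The modulus of the integrand in \eqref{eq:int1} is
\[\exp\left(\frac N2\left[u_N(\lambda_0+ih)+\frac{\re[(z-\lambda_0-ih)^2]}\gamma\right]\right).\]
For $z$ in a bounded set, the expression in square brackets is at most $K'-h^2/(2\gamma)$, with $K'$ independent of $N$. It follows that the $\tilde u_N$ are locally uniformly bounded above. It also follows that, for any $M$, the range $|h|>h_0$ contributes $O(e^{-MN})$ to the integral once $h_0$ is large enough. Applying Hartogs' lemma on the segment $|h|\leq h_0$, we obtain
\begin{equation}
\label{eq:limsup}
\lim_{r\downarrow0}\,\limsup_{N\to\infty}\sup_{|z-z_0|\leq r}\tilde u_N(z)\leq\sup_{h\in\R}\left(u(\lambda_0+ih)+\frac{\re[(z_0-\lambda_0-ih)^2]}\gamma\right).
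\end{equation}

Suppose that $\tilde u_N\to-\infty$ locally uniformly along a subsequence. Then $\tilde u_N$ satisfies \eqref{eq:growth} with constants tending to $-\infty$, and \eqref{eq:int2} gives $u_N\to-\infty$ locally uniformly, a contradiction. By Theorem~\ref{thm:Hartogs}, every subsequence therefore has a further subsequence along which $\tilde u_N\to\tilde u$ in $\Lloc$.

The value $\tilde u(z_0)$ is at most the mean of $\tilde u$ over the disk $|z-z_0|\leq r$, which is the limit of the means of $\tilde u_N$. Hence $\tilde u(z_0)$ is at most the left side of \eqref{eq:limsup}. This proves \eqref{eq:up1}, and the same argument applied to \eqref{eq:int2} proves \eqref{eq:up2}. The suprema are attained in $[-\infty,\infty)$, because $u$ and $\tilde u$ are upper semicontinuous and satisfy bounds of the form \eqref{eq:growth}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:transfer}}]
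Point 1 is contained in Proposition~\ref{prop:saddle}. For Point 2, it suffices to identify the subsequential limits in Lemma~\ref{lem:Laplace}. We always take $z_0=U_\gamma(\lambda_0)$; recall that every $z_0$ is of this form.

Suppose that $u=L$. By \eqref{eq:up1} and \eqref{eq:vertical}, $\tilde u\leq V_\gamma$ everywhere. By \eqref{eq:up2} and \eqref{eq:horizontal}, there is an $h\in\R$ such that
\[L(\lambda_0)\leq L(\lambda_0)-\frac{h^2}{2\gamma}-(V_\gamma-\tilde u)(z_0+h).\]
Both subtracted terms are nonnegative. Hence $h=0$ and $\tilde u(z_0)=V_\gamma(z_0)$.

Conversely, suppose that $\tilde u=V_\gamma$ and that $U_\gamma$ is strictly monotone. By \eqref{eq:up2} and \eqref{eq:horizontal}, $u\leq L$ everywhere. By \eqref{eq:up1}, there is an $h\in\R$ such that
\[V_\gamma(z_0)\leq F(\lambda_0+ih,z_0)-(L-u)(\lambda_0+ih).\]
The strict form of \eqref{eq:vertical} forces $h=0$, and then $u(\lambda_0)=L(\lambda_0)$.
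\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:poly}}]
Multiplying $p_N$ by a constant, we may assume that
\[p_N(\lambda)=\prod_{j=1}^N\frac{\lambda-\zeta_j}{\max(1,|\zeta_j|)}.\]
Then $u_N(\lambda)\leq2\log(1+|\lambda|)$. The integral of the kernel in \eqref{eq:L} against a test function of $\lambda$ is a bounded continuous function of $\zeta$. So $u_N\to L$ as distributions, where the constant in \eqref{eq:L} is zero, and hence $u_N\to L$ in $\Lloc$. By Theorem~\ref{thm:transfer}, $\tilde u_N\to V_\gamma$ in $\Lloc$. Taking Laplacians, the zero distributions of $\Heat_\gamma p_N$ converge vaguely to the push-forward of $\mu$. The limit is a probability measure, so the convergence is weak.
\end{proof}

\section{Asymptotic behavior of the random matrix model}
\label{sect:matrix}

In this section $X_N$ converges in $\ast$-distribution to $x$, and $\tr$ is the normalized trace. A few singular values of $X_N$ may be extremely large. To allow for them we subtract the constants
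\[\kappa_N=\tr\log(1+|X_N|^2)-\tau\big(\log(1+|x|^2)\big).\]
With $q_N$ as in \eqref{eq:qN}, put
\[\phi_N(z)=\frac2N\log|q_N(z)|-\kappa_N.\]
Theorem~\ref{thm:matrix} follows from the next theorem by taking Laplacians. The Gaussian matrices of different sizes may be coupled in any way.

\begin{theorem}
\label{thm:potential}
For $|\gamma_0|\leq s$ and $|\gamma|\leq s$, almost surely $\phi_N\to S_{s,\gamma}$ in $\Lloc$.
\end{theorem}

\subsection{Concentration}

\begin{lemma}
\label{lem:conc}
For every $z$, the random variable $\phi_N(z)$ has finite moments, and
\[\E|\phi_N(z)-\E\phi_N(z)|^4\leq K/N^2\]
with an absolute constant $K$. Consequently, $\phi_N-\E\phi_N\to0$ in $\Lloc$ almost surely.
\end{lemma}

\begin{proof}
Let $\Pi$ be a nonzero complex polynomial of degree at most $d$ in independent real Gaussian variables. The Carbery--Wright inequality \cite[Theorem 8]{CW} states that
\[\mathbb P(|\Pi|\leq\varepsilon\|\Pi\|_{L^2})\leq K_0\,d\,\varepsilon^{1/d},\]
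with $K_0$ absolute. Together with Chebyshev's inequality, it shows that each moment of $\log(|\Pi|/\|\Pi\|_{L^2})$ is bounded in terms of $d$ alone.

The quantity $q_N(z)$ is a polynomial in the Gaussian coordinates of $W_N,W_N'$. It is nonzero, because its part of degree $N$ is $\det(-Z_N^{s,\gamma_0})$. So $f=\log|q_N(z)|$ has finite moments.

Divide the coordinates into $N$ independent blocks, the $j$th block consisting of the entries $(j,k)$, $k\leq j$, of $W_N$ and $W_N'$. This block affects only row $j$ and column $j$ of $Z_N^{s,\gamma_0}$. The characteristic polynomial, its $z$-derivatives, and hence $q_N(z)$, therefore have degree at most $2$ in each block. If $\E_j$ denotes integration over the $j$th block, we conclude that $\E|f-\E_jf|^4\leq K_1$ with $K_1$ absolute.

Let $\mathcal F_j$ be generated by the first $j$ blocks. Then $f-\E f$ is the sum of the martingale differences $\E[f-\E_jf\mid\mathcal F_j]$, each of which has fourth moment at most $K_1$. Burkholder's inequality gives $\E|f-\E f|^4\leq K_2N^2$, which is the stated bound. It follows that $\sum_N\int_E|\phi_N-\E\phi_N|^4$ has finite expectation for every compact set $E$, and this proves the last assertion.
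\end{proof}

\subsection{The case $\gamma_0=\gamma$ with $|\gamma|<s$}

Here the matrix has a Ginibre component. The following proposition is a version of \'Sniady's regularization theorem \cite{Sniady}. We include a proof because our hypothesis on $X_N$ is weaker than convergence of $\ast$-moments.

\begin{proposition}
\label{prop:Ginibre}
If $\gamma_0=\gamma$ and $|\gamma|<s$, then $\E\phi_N\to S_{s,\gamma}$ pointwise and in $\Lloc$.
\end{proposition}

\begin{lemma}
\label{lem:singular}
Let $|\gamma|\leq s$ and $z\in\C$, and put $M_N=z-X_N-Z_N^{s,\gamma}$ and $m=z-x-g_{s,\gamma}$. Almost surely, the eigenvalue distribution of $|M_N|$ converges weakly to the law of $|m|$. If $f$ is continuous on $[0,\infty)$ and $f(\xi)-\log(1+\xi^2)$ is bounded, then
\begin{equation}
\label{eq:fconv}
\E\tr f(|M_N|)-\kappa_N\longrightarrow\tau(f(|m|)).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be a compactly supported continuous function equal to $1$ on $[0,K]$. The matrices $X_N\chi(|X_N|)$ are bounded in norm and converge in $\ast$-moments to $x\chi(|x|)$. For these truncations, the first assertion follows from the almost sure asymptotic freeness of GUEs and deterministic matrices \cite[Theorem 5.4.5]{AGZ}.

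The truncation changes $x$ by an operator whose support projection has trace at most $\tau(1_{[K,\infty)}(|x|))$. It changes $X_N$ by a matrix whose normalized rank is at most this number plus $o(1)$. Such perturbations move the distribution function of the singular values by at most the same amounts. Letting $K\to\infty$ proves the first assertion.

Put $f_K(\xi)=\log(\xi^2+K^2)$. Since $f-f_K$ is bounded and continuous,
\[\E\tr(f-f_K)(|M_N|)\to\tau((f-f_K)(|m|)).\]
Since $f_K-f_1$ is bounded and continuous, $\tr f_K(|X_N|)-\kappa_N\to\tau(f_K(|x|))$. The function $M\mapsto\tr f_K(|M|)$ is $(1/K)$-Lipschitz for the normalized Hilbert--Schmidt norm, because $|f_K'|\leq1/K$. Hence
\begin{equation}
\label{eq:fK}
\big|\E\tr f_K(|M_N|)-\tr f_K(|X_N|)\big|\leq\frac{|z|+\sqrt s}K.
\end{equation}
Finally, $\tau(f_K(|m|))$ and $\tau(f_K(|x|))$ are both $2\log K+o(1)$ by dominated convergence. Letting $N\to\infty$ and then $K\to\infty$ gives \eqref{eq:fconv}.
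\end{proof}

\begin{lemma}
\label{lem:lower}
Let $\Gamma=Z_N^{r,0}$, and let $M$ be a deterministic matrix. Suppose that $0<\eta<1$ and that exactly $k$ singular values of $M$ lie in $[0,\eta]$. Then
\[\E\tr\log|M-\Gamma|^2\geq\tr\log\max(|M|^2,\eta^2)+\omega(k/N),\]
where $\omega(\xi)=\xi\log(r\xi/e^2)$ and $\omega(0)=0$.
\end{lemma}

\begin{proof}
Let $\xi_1\leq\dots\leq\xi_N$ be the singular values of $M$. The law of $\Gamma$ is invariant under left and right multiplication by unitaries. So the expectation is unchanged if $M$ is replaced by $\diag(\xi_je^{i\theta_j})$, for any angles $\theta_j$. Now $\log|\det|$ is subharmonic in each entry. Averaging over $\theta_1,\dots,\theta_k$, we see that the expectation does not increase when $\xi_1,\dots,\xi_k$ are replaced by $0$. The entries of $\Gamma$ are independent and rotation invariant, so the expectation also does not increase when the entries outside the upper left $k\times k$ block $\Gamma_k$ are replaced by $0$. Thus
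\[\E\log|\det(M-\Gamma)|^2\geq\sum_{j>k}\log\xi_j^2+\E\log|\det\Gamma_k|^2.\]
The sum is at least $\sum_j\log\max(\xi_j^2,\eta^2)$, as $\eta<1$. By Gram--Schmidt orthogonalization, $|\det\Gamma_k|^2$ is $(r/N)^k$ times a product of gamma variables with shapes $1,\dots,k$. The expected logarithm of the $j$th of these is at least $\log j-1$. Since $k!\geq(k/e)^k$, the last term is at least $N\omega(k/N)$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:Ginibre}}]
Here $\phi_N(z)=\tr\log|M_N|^2-\kappa_N$. Taking $f(\xi)=\log(\xi^2+\varepsilon^2)$ in \eqref{eq:fconv} and letting $\varepsilon\to0$ gives $\limsup_N\E\phi_N(z)\leq S_{s,\gamma}(z)$.

For the lower bound, let $0<r<s-|\gamma|$. Then $Z_N^{s,\gamma}$ has the law of the independent sum $Z_N^{s-r,\gamma}+Z_N^{r,0}$. Let $\nu$ be the law of $|z-x-g_{s-r,\gamma}|$, and choose $\eta\in(0,1)$ that is not an atom of $\nu$. We apply Lemma~\ref{lem:lower} conditionally on $Z_N^{s-r,\gamma}$, and then Lemma~\ref{lem:singular} with $s-r$ in place of $s$. This gives
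\[\liminf_{N\to\infty}\E\phi_N(z)\geq S_{s-r,\gamma}(z)+\omega\big(\nu([0,\eta])\big).\]
Since $S_{s-r,\gamma}(z)$ is finite by Corollary~\ref{cor:S}, $\nu$ has no atom at $0$, and the last term vanishes as $\eta\to0$. Letting $r\to0$ and using \eqref{eq:cont}, we obtain pointwise convergence.

The functions $\E\phi_N$ are subharmonic. They are locally uniformly bounded above, by \eqref{eq:fK} with $K=1$. So the convergence also holds in $\Lloc$.
\end{proof}

\subsection{The general case}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:potential}}]
By Lemma~\ref{lem:conc}, the theorem is equivalent to the statement that $\E\phi_N\to S_{s,\gamma}$ in $\Lloc$.

Suppose first that $|\gamma_0|<s$, and put
\[p_N=e^{-N\kappa_N/2}\,\Heat_{-\gamma_0}\det\big(z-X_N-Z_N^{s,\gamma_0}\big).\]
By Proposition~\ref{prop:Ginibre} and Lemma~\ref{lem:conc}, almost surely $\frac2N\log|\Heat_{\gamma_0}p_N|\to S_{s,\gamma_0}$ in $\Lloc$. On this event we use Theorem~\ref{thm:transfer} with $\mu=\Brown(x+c_s)$ and $L=S_{s,0}$; its potentials are identified in Corollary~\ref{cor:S}. The map $U_{s,\gamma_0}$ is strictly monotone, so the converse part of Point 2 gives $\frac2N\log|p_N|\to S_{s,0}$. The direct part then gives
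\[\phi_N=\frac2N\log|\Heat_\gamma p_N|\to S_{s,\gamma}\quad\text{in }\Lloc.\]

Now suppose that $\gamma_0=se^{2i\theta}$. We use the holomorphic rotation of \cite{CKMYZ}. For $\zeta\in\C$, let
\[Z(\zeta)=e^{i\theta}\sqrt s\,(W_N\cos\zeta+W_N'\sin\zeta),\]
\[q_N(z;\zeta)=\Heat_{\gamma-\gamma_0}\det\big(z-X_N-Z(\zeta)\big).\]
Comparing with \eqref{eq:elliptic}, we see that
\[Z(ih)=Z_N^{s\cosh2h,\,\gamma_0},\qquad h\geq0.\]
Thus the rotation increases the variance and leaves $\gamma_0$ unchanged. The pair $(W_N,W_N')$ is invariant in law under real orthogonal transformations, so the law of $Z(\zeta)$ depends only on $|\im\zeta|$. Hence
\[e_N(z,h):=\frac2N\E\log|q_N(z;ih)|-\kappa_N=\frac2N\E\int_0^{2\pi}\log|q_N(z;\xi+ih)|\,\frac{d\xi}{2\pi}-\kappa_N\]
is an even function of $h\in\R$. The expectations are finite by Lemma~\ref{lem:conc}.

For fixed $z$, $W_N$ and $W_N'$, the function $q_N(z;\zeta)$ is a Laurent polynomial in $e^{i\zeta}$, and it is almost surely nonzero. By Jensen's formula, the inner integral is convex in $h$. So $e_N(z,\cdot)$ is even and convex, and for $h>0$,
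\[2e_N(z,h)-e_N(z,2h)\leq e_N(z,0)\leq e_N(z,h).\]
The middle term is $\E\phi_N(z)$. Since $|\gamma_0|<s\cosh2h$, the first part of the proof shows that $e_N(\cdot,h)\to S_{s\cosh2h,\gamma}$ in $\Lloc$, and similarly for $2h$. By \eqref{eq:cont}, the limits of the two outer terms tend uniformly to $S_{s,\gamma}$ as $h\to0$. Therefore $\E\phi_N\to S_{s,\gamma}$ in $\Lloc$.
\end{proof}

\begin{remark}
\label{rem:sharp}
The range $|\gamma|\leq s$ in Theorem~\ref{thm:poly} is optimal. Let
\[p_N=\Heat_{-s}\det(z-\sqrt s\,W_N).\]
By Theorem~\ref{thm:matrix}, almost surely its zero distribution converges to the uniform measure on the disk of radius $\sqrt s$. The Cauchy transform of this measure is $(1/s)$-Lipschitz and equals $\bar\lambda/s$ on the disk. For real $\gamma>s$, the push-forward by $\lambda+\gamma\bar\lambda/s$ is uniform on an ellipse with semi-axes $(\gamma\pm s)/\sqrt s$. However, $\Heat_\gamma p_N=\Heat_{\gamma-s}\det(z-\sqrt s\,W_N)$ has only real zeros. Indeed, $\Heat_{\gamma-s}$ is a limit of products of operators $1\pm\varepsilon\,d/dz$ with real $\varepsilon$, and each of these preserves the class of polynomials with only real zeros.
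\end{remark}

\end{document}
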